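# The Exact Stability Region of Many-User Slotted ALOHA, With and Without Energy Harvesting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bursty data couples the queues of a random-access network. A long-standing conjecture asserts that slotted ALOHA can nevertheless stabilize exactly the rates achieved by permanently backlogged users, which form the capacity region of the collision channel without feedback. For three or more users with independent arrivals, the published results are conditional, asymptotic, or limited to special symmetric cases. In this paper, the conjecture is proved for independent Bernoulli arrivals and every number of users, provided that each user's rate is below an absolute constant. The equality is exact, includes instability on the boundary, and allows arbitrary access probabilities. The method also gives the exact stability region of any number of low-power energy-harvesting transmitters under energy-neutral access. The proof compares the entropy of one slot described forwards and backwards in time.

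## I. Introduction

Devices powered by energy harvesting tend to be numerous, to have little data, and to share the spectrum by random access. Huang [1] derived the tradeoff between network throughput and energy-arrival rate for infinitely backlogged transmitters, and left bursty data as an open direction. Backlogged transmitters act independently. Bursty transmitters do not, because a collision keeps several queues busy at once and so causes further collisions. The resulting throughput limit is a classical open problem, even on the collision channel with unlimited energy.

This paper determines that limit on the collision channel when no single user carries a large load.

### A. Prior Work and Motivation

If $N$ backlogged users transmit independently with probabilities $x_i$, user $i$ has throughput
$$\mu_i(x)=x_i\prod_{j\ne i}(1-x_j).\tag{1}$$
With vector inequalities read componentwise, slotted ALOHA can therefore stabilize every arrival-rate vector in
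$$\Lambda=\{\lambda>0:\ \lambda<\mu(x)\text{ for some }x\in[0,1]^N\}.\tag{2}$$
The closure of $\Lambda$ is the capacity region of the collision channel without feedback [2]. The conjecture that nothing more can be stabilized goes back to Tsybakov and Mikhailov [3] and Rao and Ephremides [4].

The two-user and fully symmetric cases were solved in [3]. Szpankowski [5] gave a general criterion, but it involves unknown joint queue statistics. Anantharam [6] proved the conjecture for all $N$ using the Harris correlation inequality, for a special arrival process that is correlated across users. Luo and Ephremides [7] derived it from an unproved monotonicity property. A survey is given in [8].

The closest result is that of Bordenave, McDonald and Proutiere [9]. For finitely many user classes with access probabilities of order $1/N$, they showed that the error made by treating the queues as independent vanishes as $N\to\infty$. Their arrivals may be Markov modulated, but their result leaves a gap at every finite $N$. With energy harvesting, Jeon and Ephremides [10] treated two users.

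The method used here borrows three ideas: time reversal of a discrete-time queue [11], entropy balance between the input and output of a queue [12], and relative entropy with respect to a product measure [13].

### B. Contributions and Organization

There is an absolute constant $\varepsilon_*>0$ for which the following hold for every $N$.

1. A vector of Bernoulli arrival rates with $\max_i\lambda_i\le\varepsilon_*$ can be stabilized if and only if $\lambda\in\Lambda$.
2. Suppose that harvested energy sustains transmission probabilities up to $\bar p_i\le\varepsilon_*$. Energy-neutral access can stabilize $\lambda$ if and only if $\lambda<\mu(x)$ for some $x<\bar p$.
3. For all $N\ge1/\varepsilon_*$ and unlimited energy, the supremum of the total stable throughput of equal-rate users is exactly $(1-1/N)^{N-1}$, even when unequal access probabilities are allowed.

The constant $\varepsilon_*$ given by the proof is very small and is not computed. The conjecture is not settled here for larger individual rates or for other arrival laws.

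Section II gives the model. Section III proves an inequality for the probability of an idle slot, and Section IV deduces the throughput results. The lemmas are proved in the appendices.

## II. Model and Metric

### A. Network Model

Each of $N$ users has an infinite buffer. A slot starts with the queue vector $L$. Packets $A_i\sim\mathrm{Bernoulli}(\lambda_i)$, $0<\lambda_i<1$, arrive independently across users and slots, giving $Q=L+A$. Each user with $Q_i>0$ then transmits independently with probability $p_i$. Let $X\in\{0,1\}^N$ record the transmissions. A packet departs if and only if it is the only one transmitted, and the remaining queue vector is $L^+$. Write
$$B_i=\mathbf 1\{L_i>0\},\qquad S_i=\mathbf 1\{Q_i>0\}.$$

With energy harvesting, user $i$ stores i.i.d. energy arrivals of mean $\lambda_{e,i}$ in an infinite battery, and each transmission requires energy $P$. As in [1, Theorem 1], the largest sustainable transmission probability is $\bar p_i=\min(1,\lambda_{e,i}/P)$. Access is called *energy neutral* if $p<\bar p$.

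### B. Performance Metric

The network, started empty, is *stable* if the laws of its queue vectors are tight. A rate vector is *stabilizable* if the network is stable for some $p$. Four elementary facts are used, the first three for unlimited energy.

- A stable network has a stationary law, obtained as a limit of time averages.
- If $\lambda<\mu(p)$, the network is stable, since queue $i$ is dominated by an isolated queue with service probability $\mu_i(p)$.
- Reducing $\lambda$ preserves stability. With shared access coins, the dynamics preserve the componentwise order of queue vectors.
- Under energy-neutral access, stability is the same as with unlimited energy. By the strong law, energy shortages occur only finitely often. The unlimited-energy chain is irreducible for $0<p_i<1$, so it is either positive recurrent or leaves finite sets in probability, from every initial state.

## III. Idle Probability

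Energy is unlimited in this section. Three absolute constants $\eta\gg\delta\gg\varepsilon>0$ are chosen sufficiently small, in that order. Constants $C$ and $O(\cdot)$ depend neither on them nor on the network, unless a subscript indicates otherwise. The symbol $o(1)$ denotes a quantity that vanishes uniformly as $\varepsilon\to0$ with $\eta,\delta$ fixed. Logarithms are natural.

**Assumption 1.** The network is stationary, $N\ge2$, and $\lambda=\mu(q)$ for some $q\in(0,\varepsilon]^N$ with $r:=\sum_iq_i\le1$. Either $r=1$ or $\max_ip_i\le\delta$.

Let $z=\Pr(X=0)$ be the idle probability. Define
$$\pi=\prod_i(1-q_i)=e^{-r}+o(1),\qquad c=\pi(2-\pi)\ge0.6,\qquad o_i=\frac{q_i}{1-q_i}=\frac{\lambda_i}{\pi},$$
$$\rho_i=\frac{q_i}{p_i},\qquad \sigma_i=\frac{\rho_i-\lambda_i}{1-\lambda_i},\qquad b_i=\frac{\lambda_i}{\rho_i}=\frac{\pi p_i}{1-q_i},\qquad t_i=1-b_i.$$
The positive numbers $\rho_i,\sigma_i$ may exceed one. The activity of user $i$ is measured by
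$$\zeta_i=\frac{B_i}{\sigma_i}-1,\qquad y_i=\frac{p_iS_i-q_i}{1-q_i},\qquad \bar y_i=\mathsf E[y_i\mid B]=o_it_i\zeta_i.$$
User $i$ is *fast* if $p_i>\delta$ and *slow* otherwise. It is *loaded* if $p_i\le2q_i$. Loaded users are slow.

**Lemma 1.** *User $i$ transmits alone with probability $\lambda_i$, and $\Pr(Q=0)>0$. Moreover,*
$$\sum_iq_i\log^+(1/\rho_i)\le0.932+0.537r,\qquad \sum_{i\ \mathrm{fast}}q_i\log(e/\rho_i)=o(1).$$

For $U\subseteq[N]$, define the polynomials
$$\Pi_U=\prod_{i\in U}(1-y_i),\qquad \Pi'_U=\sum_{i\in U}y_i\prod_{j\in U\setminus i}(1-y_j),\qquad \Psi_U=1-\Pi_U-\Pi'_U.$$
The lowest-order part of $\Psi_U$ is $\sum_{i<j}y_iy_j$. Direct expansion gives
$$\pi(\Pi_{[N]}+\Pi'_{[N]})=\sum_i(1-q_i)\Pr(i\text{ transmits alone}\mid S)+(1-r)\Pr(X=0\mid S).$$
By Lemma 1, therefore,
$$\mathsf E\Psi_{[N]}=(1-r)(1-z/\pi).\tag{3}$$
The goal is to prove that this mean is strictly positive.

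### A. An Entropy Inequality

From now on, $U$ contains all users except at most two loaded ones. While $U$ is fixed, set $\zeta_i=y_i=0$ for $i\notin U$, and let sums over users range over $U$. With $\kappa_i=o_i(1-\pi-\lambda_i)$, define
$$\alpha=\prod_i(1+\lambda_i\zeta_i),\quad \beta=\prod_i(1-\kappa_i\zeta_i),\quad \beta'=\sum_i\lambda_i\zeta_i\prod_{j\ne i}(1-\kappa_j\zeta_j),\quad V=\alpha-\beta'.\tag{4}$$
Let $u_k=\Pr(S_k=1\mid Q_{U\setminus k})/\rho_k-1$, and let $u_k^*$ be this quantity for $U=[N]$.

Order $U$ with the slow users first, followed by the fast users in nondecreasing order of $b_k$. A *guess* $g_k\in(0,1]$ is a function of $Q_{U\setminus k}$ and of the arrivals at users preceding $k$. It estimates the probability that a busy user $k$ has just received a packet. In particular, it may depend on $B_j$ for all $j$ preceding $k$. Its *gain* is
$$T_k(g_k)=\lambda_k\log\frac{g_k}{b_k}+(1-\lambda_k)B_k\log\frac{1-g_k}{t_k}.\tag{5}$$

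**Lemma 2.** *For any guesses,*
$$\mathsf E\log V+\ell_U\ge\sum_{k\in U}\mathsf E\,T_k(g_k),\qquad\text{where }\ \ell_U=\sum_{k\notin U}o_k\,\mathsf E(u_k^*)^2.$$

To leading order, $V-1$ equals $c\sum_{i<j}y_iy_j$, so Lemma 2 has the required sign. However, the exact pair coefficients are unequal, and the correlations have no known individual signs. The coefficients are corrected by averaging over $U$. Let $\hat\lambda_i=\lambda_i$ for loaded users and $\hat\lambda_i=0$ otherwise.

**Lemma 3.** *There is a probability law $(\omega_U)$ on the sets $U$ above such that $\omega_{[N]}\ge1/2$, $\Pr(i\notin U)\le\hat\lambda_i$, and, for $i\ne j$,*
$$\Pr(i,j\in U)=f_{ij}:=\frac{(2-\pi)(1-\hat\lambda_i)(1-\hat\lambda_j)}{2-\pi-\hat\lambda_i-\hat\lambda_j}.\tag{6}$$

Set $\tilde\Psi_U=\Psi_U$ for $U\ne[N]$, and
$$\tilde\Psi_{[N]}=\Psi_{[N]}+\sum_{U\ne[N]}\frac{\omega_U}{\omega_{[N]}}(\Psi_{[N]}-\Psi_U).$$
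Then $\sum_U\omega_U\tilde\Psi_U=\Psi_{[N]}$. Define $\tilde\Pi_U,\tilde\Pi'_U$ in the same way. Let $\tilde f^U_{ij}$ be the coefficient of $y_iy_j$ in $\tilde\Psi_U$, and put
$$J_U=\sum_{i<j\ \text{slow, in }U}(1/f_{ij}-\tilde f^U_{ij})\,y_iy_j.$$
By (6), $\sum_U\omega_UJ_U=0$ identically.

### B. Comparison of $\log V$ with $c\tilde\Psi_U$

Fix $U$. Let $v$ and $\bar v$ be the restrictions of $y$ and $\bar y$ to its slow users. Define the excess loads
$$h=\sum_{j\ \mathrm{slow}}p_jS_j-r,\qquad \bar h=\sum_{j\ \mathrm{slow}}p_jB_j-r,\qquad h_k=h-p_kS_k.$$
Let $\tau$ be uniform on $[\eta,2\eta]$ and independent of the network. Guesses may depend on $\tau$. Let $\chi,\bar\chi,\chi_k$ indicate that $|h|,|\bar h|,|h_k|$, respectively, is at most $\tau$. With $\psi(u)=u-\log(1+u)\ge0$, define
$$D=\sum_{k\ \mathrm{slow}}\lambda_k\mathsf E[\chi_k\psi(u_k)],\quad M=\mathsf E\Big[\chi\sum_{i<j}v_i^2v_j^2\Big],\quad \Theta=D+M+\sqrt\delta\,\Pr(|h|>\eta/2).\tag{7}$$
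Every error below is bounded by a small multiple of $\Theta$, however small $\Theta$ itself may be. This is why the conclusion is exact.

Let $\mathcal C$ be the event that one of the levels $-\tau,\ \tau,\ 3.4+\tau$ lies in $[\bar h-\delta,h+\delta]$. Outside $\mathcal C$, the indicators $\chi,\bar\chi,\chi_k$ all agree.

**Lemma 4.** *$\Pr(\mathcal C)\le\eta^2\Theta$. If $|f|\le Ce^{Ch}$, then $|\mathsf E[(\chi-\bar\chi)f]|\le C\eta^2\Theta$.*

Let $G=\log V-c\tilde\Psi_U(\bar y)$. Let $G_0$ be the same expression with $\zeta_k=\bar y_k=0$ for all fast users. The next three lemmas treat small fluctuations of the slow users, the fast users, and large fluctuations.

**Lemma 5.** *One has $\Theta\le2\big(D+M+\sqrt\delta\Pr(\bar\chi=0)\big)$ and*
$$\mathsf E[\bar\chi G_0]\le\tfrac34D-0.04M+c\,\mathsf E[\chi J_U]+C\eta\Theta.$$

**Lemma 6.** *The guesses of the fast users on $\{\bar\chi=1\}$ can be chosen so that*
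$$\mathsf E\Big[\bar\chi\Big(G-G_0-\sum_{k\ \mathrm{fast}}T_k\Big)\Big]\le\eta\Theta.$$

**Lemma 7.** *The guesses of the fast users on $\{\bar\chi=0\}$, and of each slow user $k$ on $\{\chi_k=0\}$, can be chosen so that*
$$\mathsf E\Big[(1-\bar\chi)\Big(G-\sum_{k\ \mathrm{fast}}T_k\Big)-\sum_{k\ \mathrm{slow}}(1-\chi_k)T_k\Big]\le-\sqrt\delta\Pr(\bar\chi=0)+C\eta\Theta.$$

**Theorem 1.** *Under Assumption 1, $r<1$ and $z<\pi$. In particular, no stationary law exists when $r=1$.*

*Proof.* Use the guesses of Lemmas 6 and 7. For a slow user $k$ on $\{\chi_k=1\}$, take $g_k=b_k/(1+u_k)$. Binary relative entropy satisfies $d(a\|b)\ge a\log(a/b)-a+b$. Hence, for this guess,
$$\mathsf E[T_k\mid Q_{U\setminus k}]=\rho_k(1+u_k)\,d(g_k\|b_k)\ge\lambda_k\psi(u_k).$$
These guesses gain at least $D$ in total.

The $y_i$ are independent given $B$, so $\mathsf E\tilde\Psi_U(\bar y)=\mathsf E\tilde\Psi_U(y)$. Lemmas 2 and 5–7 give
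$$-\ell_U\le c\,\mathsf E\tilde\Psi_U+c\,\mathsf E[\chi J_U]-(0.02-C\eta)\Theta_U,\tag{8}$$
where the dependence of $\Theta$ on $U$ is now displayed.

Restoring the omitted users changes $h$ by at most $4\varepsilon$. By Lemma 4, $\chi$ in (8) can thus be replaced by its version for $U=[N]$ at a cost of $C\eta^2\Theta_U$. The terms $J_U$ then cancel on averaging over $U$.

For a loaded user, $|u_k^*|\le1$, so $(u_k^*)^2\le C\psi(u_k^*)$. Splitting according to $\chi_k$, with all quantities taken for $U=[N]$, gives
$$\sum_U\omega_U\ell_U\le C\varepsilon\big(D+\Pr(|h|>\eta/2)\big)=o(1)\Theta_{[N]}.$$
Consequently $c\,\mathsf E\Psi_{[N]}\ge0.005\,\Theta_{[N]}$.

By Lemma 1 and Assumption 1, there are at least two slow users and $\Pr(Q=0)>0$. The state $Q=0$ contributes positively to one of the last two terms of $\Theta_{[N]}$. Thus $\mathsf E\Psi_{[N]}>0$, and (3) completes the proof. ∎

## IV. Network Throughput

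Set $\varepsilon_*=\varepsilon^2$. The results below are elementary for $N=1$, so let $N\ge2$.

### A. Stability Region

The following parametrization is the one underlying the root test of [8]. For $s>0$, let
$$q_i(s)=\frac{\lambda_i}{s+\lambda_i},\qquad \mathcal G(s)=s\prod_i(1+\lambda_i/s).$$
Then
$$\mu(q(s))=\frac{\lambda}{\mathcal G(s)},\qquad \prod_i(1-q_i(s))=\frac{s}{\mathcal G(s)},\qquad (\log\mathcal G)'(s)=\frac{1-\sum_iq_i(s)}{s}.$$
So $\mathcal G$ has a unique minimizer $s_0$, at which $\sum_iq_i(s_0)=1$, and it increases to infinity afterwards. Note also that $\mu_i(q)\ge q_i^2$ whenever $\sum_jq_j\le1$.

**Theorem 2.** *Let energy be unlimited and $\max_i\lambda_i\le\varepsilon_*$. The network is stable for some $p\in[0,1]^N$ if and only if $\lambda\in\Lambda$.*

*Proof.* Sufficiency was noted in Section II. Suppose that the network is stable and $\mathcal G(s_0)\ge1$. It remains stable at the reduced rates $\lambda/\mathcal G(s_0)=\mu(q(s_0))$. Since $\sum_iq_i(s_0)=1$ and $q_i(s_0)\le\sqrt{\varepsilon_*}=\varepsilon$, this contradicts Theorem 1. Hence $\mathcal G(s_0)<1$, that is, $\lambda<\mu(q(s_0))$. ∎

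**Remark 1.** The outer boundary of $\Lambda$ consists of the points $\mu(q)$ with $\sum_iq_i=1$. Under the uniform measure on this simplex, Theorem 2 covers all but a fraction at most $N(1-\varepsilon_*)^{N-1}$ of the boundary.

### B. Throughput Versus Energy-Arrival Rate

**Theorem 3.** *Suppose that $\max_i\bar p_i\le\varepsilon_*$. A rate vector $\lambda$ is stabilizable by energy-neutral access if and only if $\lambda<\mu(x)$ for some $x<\bar p$.*

*Proof.* For sufficiency, take $p=x$. Conversely, suppose that $p<\bar p$ stabilizes $\lambda$. The network with unlimited energy is then stable, and $\lambda_i\le p_i\le\varepsilon_*$. The preceding proof gives $\mathcal G(s_0)<1$.

Let $s_1>s_0$ solve $\mathcal G(s_1)=1$. Theorem 1 with $q=q(s_1)$ gives $z<s_1$. All users other than $i$ are silent with probability $z+\lambda_i$, so $\lambda_i\le p_i(z+\lambda_i)$. This says that $q(z)\le p$. For $\max(z,s_0)<s<s_1$, the vector $x=q(s)$ therefore satisfies $x<p$ and $\mu(x)=\lambda/\mathcal G(s)>\lambda$. ∎

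**Corollary 1.** *Let all users have the same data rate and the same energy-arrival rate $\lambda_e$. If $x^*=\min(\lambda_e/P,\,1/N)\le\varepsilon_*$, the supremum of the total stable throughput over all energy-neutral access vectors is*
$$R^*=Nx^*(1-x^*)^{N-1}.$$

*Proof.* A stable common rate is at most $1/N$, so Theorem 2 or Theorem 3 applies. Bounding a minimum by a geometric mean gives
$$\min_i\mu_i(x)\le\prod_i\big[x_i(1-x_i)^{N-1}\big]^{1/N}.$$
Each factor increases up to $x_i=1/N$ and decreases afterwards, which gives the upper bound. Equal access probabilities approaching $x^*$ attain it. ∎

## V. Conclusion

For any number of low-rate Bernoulli users, the stability region of slotted ALOHA has been shown to equal the backlogged throughput region. For low-power harvesters with energy-neutral access, burstiness likewise leaves the throughput–energy tradeoff unchanged. Users with large rates, other arrival laws and finite batteries are not covered by these results.

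## Appendix A: Proof of Lemma 1

Two identically distributed variables with an integrable difference have mean difference zero, as truncation shows. Applying this to $L_i$ and $L_i^+$ proves the first claim and shows that $p_i>0$.

Two users with $p_i=1$ would eventually collide forever, so there is at most one such user. Emptying its queue first shows that $0$ is reachable from every state. Hence $\Pr(Q=0)>0$.

Every nonempty set $I$ contains a user $i$ with $\lambda_i\le p_i\prod_{j\in I\setminus i}(1-p_j)$. Otherwise, all queues in $I$ have positive drift while they are all nonempty. They would then diverge with positive probability, contradicting recurrence.

Apply this to $I_k=\{j:1/\rho_j\le k\}$, $k\ge1$. Since $\lambda_i\ge\pi p_i/k$ on $I_k$,
$$p(I_k):=\sum_{j\in I_k}p_j\le\log(k/\pi)+\min(1,k\varepsilon).$$
Let $w(k)=e^{-5/4}$ for $k\le e^{5/4}$, and $w(k)=(\log k-\frac14)/k$ afterwards. Then $w$ is nonincreasing and $\log^+k\le\frac14+kw(k)$. Therefore
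$$\sum_jq_j\log^+\frac1{\rho_j}\le\frac r4+\int p(I_k)(-w'(k))\,dk\le\frac r4+\Big(r+\frac{13}4\Big)e^{-5/4}+o(1),$$
which gives the first bound.

Fast users have $1/\rho_j>\delta/\varepsilon$. The same argument with $\log(ek)/k$ bounds their sum by $\int_{\delta/\varepsilon}^\infty(3+\log k)(\log k)k^{-2}dk=o(1)$. ∎

## Appendix B: Proof of Lemma 2

Restrict $L,A,Q,L^+$ to $U$, but keep the full vector $X$. The maps $(L,A)\mapsto(Q,A)$ and $(Q,X)\mapsto(L^+,X)$ are injective. Thus, at the realized values,
$$\Pr(L)\Pr(A)=\Pr(Q)\Pr(A\mid Q),\qquad \Pr(Q)\Pr(X\mid Q)=\Pr(L^+)\Pr(X\mid L^+).$$
Since $A$ and $X$ have finite alphabets, $\log\Pr(L)-\log\Pr(L^+)$ is integrable. Its mean is zero by stationarity. Hence
$$H(A)+H(X\mid Q)=H(A\mid Q)+H(X\mid L^+).$$

Consider a reference slot started from the weights $\nu(l)=\prod_i\sigma_i^{l_i}$, which need not be summable. Users in $U$ behave as usual, and each $k\notin U$ transmits independently with probability $q_k$. Call this transmission kernel $K(X\mid Q)$.

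After the arrivals, the weights are $\nu'=\nu\prod_i(1+\lambda_i\zeta_i)$, with $\zeta$ evaluated at the current state. Under the backward kernel
$$K_a(A\mid Q)=\nu(L)\Pr(A)/\nu'(Q),$$
the arrivals at busy users are independent $\mathrm{Bernoulli}(b_i)$ variables.

Now fix $L^+$. Relative to $\sigma_i^{L_i^+}$, user $i$ contributes weight $(1-q_i)(1-\kappa_i\zeta_i)$ if silent, $q_i(1+\zeta_i)$ if it collides, and $q_i$ if it succeeds. The first two weights sum to $1+\lambda_i\zeta_i$. Summing over $X$ therefore gives $\nu(L^+)V(L^+)$, so
$$K_d(X\mid L^+)=\frac{\nu'(Q)K(X\mid Q)}{\nu(L^+)V(L^+)}$$
is a probability kernel. The three conditional entropies are bounded as follows.

- Since $K_d$ is a kernel, $H(X\mid L^+)\le-\mathsf E\log K_d$.
- The guesses define a sequential kernel for $A$ given $Q$. Since $A_k$ is independent of $(L,A_{-k})$, comparison with this kernel gives $H(A\mid Q)\le-\mathsf E\log K_a-\sum_k\mathsf ET_k$.
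- By the chain rule and convexity, the conditional divergence of $X$ given $Q$ from $K$ is at most $\sum_{k\notin U}\mathsf E\,d(q_k(1+u_k^*)\|q_k)\le\ell_U$. This uses the independence of $X_k$ and $X_{-k}$ given all queues of the network other than $k$. Hence $H(X\mid Q)\ge-\mathsf E\log K-\ell_U$.

Substituting these bounds into the entropy identity gives
$$\sum_k\mathsf ET_k-\ell_U\le\mathsf E\log\frac{\Pr(A)K}{K_aK_d}=\mathsf E\log\frac{\nu(L^+)V(L^+)}{\nu(L)}=\mathsf E\log V.\qquad∎$$

## Appendix C: Proof of Lemma 3

Put $x=1-\pi$, so that $\sum_i\lambda_i\le x\le0.64$. Let $\gamma_i=\hat\lambda_i/(1+x-\hat\lambda_i)\le\hat\lambda_i$ and $a_i=x\gamma_i$. Direct calculation gives
$$f_{ij}=\frac{(1-a_i)(1-a_j)}{1-\gamma_i\gamma_j},\qquad a_{ij}:=f_{ij}-1+a_i+a_j=\gamma_i\gamma_j(f_{ij}+x^2)\ge0.$$
The expression (6) is nonincreasing in $\hat\lambda_i$, so $f_{ij}\le1-x\gamma_j$. Since $x^2\le1-\hat\lambda_j$,
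$$x(x-\gamma_j)=\frac{x(1+x)(x-\hat\lambda_j)}{1+x-\hat\lambda_j}\le x-\hat\lambda_j.$$
Together these give $\gamma_j(f_{ij}+x^2)\le\hat\lambda_j$, and hence $\sum_{j\ne i}a_{ij}\le a_i$.

Omit the pair $\{i,j\}$ with probability $a_{ij}$, and omit $i$ alone with probability $a_i-\sum_{j\ne i}a_{ij}$. The remaining probability, at least $1-x^2>1/2$, goes to $U=[N]$. ∎

## Appendix D: Proof of Lemma 4

One has $\bar h\le h$. The value of $\bar h$ in the next slot has the same law as $\bar h$ and is at least $h-\delta$. So, for any level $x$,
$$\Pr(\bar h-\delta\le x\le h+\delta)=\Pr(h\ge x-\delta)-\Pr(\bar h>x+\delta)\le\Pr(x-\delta\le h\le x+2\delta).$$
Averaging over $\tau$ gives $\Pr(\mathcal C)\le(9\delta/\eta)\Pr(|h|>\eta/2)\le\eta^2\Theta$.

On $\{\chi=1,\bar\chi=0\}\subseteq\mathcal C$, the function $f$ is bounded. On $\{\chi=0,\bar\chi=1\}\subseteq\mathcal C$, reveal the arrivals one at a time until the excess load first exceeds $\tau$. The overshoot is at most $\delta$, and the unrevealed arrivals multiply the mean of $e^{Ch}$ by at most a constant. Each event therefore contributes at most $C\Pr(\mathcal C)$. ∎

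## Appendix E: Proof of Lemma 5

Write $\|f\|^2=\mathsf E[\chi|f|^2]$. Let $e_n$ be the elementary symmetric polynomials, and let
$$F(x)=\prod_j(1+x_j)-1-e_1(x).$$
A subscript $-k$ deletes coordinate $k$, and $wv$ denotes a coordinatewise product with deterministic weights $w$. When $|h|\le3\eta$,
$$|v|_1\le C,\qquad |v|_2^2\le C\delta,\qquad e_1(v)=h+O(\delta).$$
The same holds for $\bar v$ and $\bar h$.

*Step 1: Two uses of $D$.* Let $\phi_k$ and $\Phi_k$ be real functions of $v_{-k}$. Suppose that $|\phi_k|\le s\theta$ and $0\le\Phi_k\le C$ when $|h|\le3\eta$, where $s\le1/8$ and $0<\theta\le C$. Then
$$\Big|\mathsf E\Big[\chi\sum_kv_k\phi_k\Big]\Big|\le\theta D+\frac{1+Cs+C\varepsilon}{2\pi\theta}\sum_kq_k\|\phi_k\|^2+C\eta^2\Theta,\tag{9}$$
$$\sum_kq_k(p_k-q_k)^2\mathsf E[\chi\Phi_k]\le2\delta\sum_k\mathsf E[\chi v_k^2\Phi_k]+C\delta\Theta.\tag{10}$$
To prove them, exchange $\chi$ and $\chi_k$, which differ only on $\mathcal C$, and condition on $Q_{U\setminus k}$. For (9), use $\mathsf E[v_k\mid Q_{U\setminus k}]=o_ku_k$ and the inequality
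$$xu\le\psi(u)-x-\log(1-x),\qquad x=\pm\phi_k/(\pi\theta).$$
For (10), use $\mathsf E[v_k^2\mid Q_{U\setminus k}]\ge\rho_k(1+u_k)(p_k-q_k)^2$ and $1\le2(1+u)+C\psi(u)$.

*Step 2: A pointwise bound.* For bounded complex weights and $x=wv$, define
$$\mathcal N_w=|e_2(x)|^2+\sum_kv_k^2|e_1(x_{-k})|^2+\sum_{i<j}v_i^2v_j^2.$$
When $|h|\le3\eta$,
$$|e_3(x)|+|F(x)-e_2(x)|\le C\big(|e_1(x)|+|v|_2\big)\sqrt{\mathcal N_w}.\tag{11}$$
Related bounds for symmetric polynomials appear in [14].

To prove (11), let $x_1$ have the largest modulus, and put $n=|e_1(x_{-1})|+|x_{-1}|_2$. At $x_{-1}$, the functions $e_2$ and $F$ are $O(n^2)$, while $e_3$ and $F-e_2$ are $O(n^3)$. This follows from Newton's identities and expansion of the logarithm if $n\le1/2$, and from boundedness otherwise. Restoring $x_1$ bounds the left side of (11) by $C(n+|x_1|)n^2$. Finally, $n^4\le C\mathcal N_w$, because
$$|x_{-1}|_2^4\le2\sum_{i<j}|x_ix_j|^2,\qquad e_1(x_{-1})^2=2e_2(x)-2x_1e_1(x_{-1})+\sum_{j\ne1}x_j^2.$$

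*Step 3: Moments.* For real $w$,
$$e_2(x)^2=\sum_{i<j}x_i^2x_j^2+\sum_jx_j\Big[\sum_{k\ne j}x_k^2e_1(x_{-jk})+\tfrac32e_3(x_{-j})\Big],$$
$$\sum_kv_k^2e_1(x_{-k})^2=\sum_{k\ne j}v_k^2x_j^2+\sum_jx_j\Big[\sum_{k\ne j}v_k^2e_1(x_{-jk})\Big].$$
By Cauchy–Schwarz and (11), each bracket is bounded by the right side of (11) with $w_j$ set to zero.

Let $\mathcal N_*$ be the supremum of $\mathsf E[\chi\mathcal N_w]$ over real weights with $|w_j|\le1$. Applying (9) with a large absolute $\theta$ gives $\mathcal N_*\le C\Theta+\mathcal N_*/2$. By scaling and polarization, for all bounded complex weights,
$$\mathsf E[\chi\mathcal N_w]\le C\Theta,\qquad \|F(wv)\|^2\le C\Theta.\tag{12}$$
Polarization also gives $\|e_2(wv)-e_2(w'v)\|\le C|w-w'|_\infty\sqrt\Theta$.

Let $v'$ be $v$ or any $v_{-k}$. If all weights are within $C\delta$ of a bounded number $w_0$, the first factor in (11) is $O(\eta)$. Hence
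$$\|F(wv')-w_0^2e_2(v')\|\le C\eta\sqrt\Theta.\tag{13}$$
For the same reason, applying (9) with $\theta=\eta$ to the first identity of this step gives
$$\|e_2(v)\|^2\ge M-C\eta\Theta,\qquad \|e_2(v')\|^2\le M+C\eta\Theta.\tag{14}$$

Next apply (9), with large $\theta$, to $e_1(x)^2-|x|_2^2=\sum_kx_ke_1(x_{-k})$. It shows that each of $\|e_1(x)\|^2$ and $\mathsf E[\chi|x|_2^2]$ is at most twice the other plus $C\Theta$. Thus, for real weights with $|w_j|\le1$,
$$\|e_1(wv)\|^2+\mathsf E[\chi|v|_2^2]\le C\|e_1(v)\|^2+C\Theta.\tag{15}$$

*Step 4: From $v$ to $\bar v$.* Every polynomial $f$ used below is affine in each coordinate and bounded by $Ce^{Ch}$. Since $f(\bar v)=\mathsf E[f(v)\mid B]$, Lemma 4 and Jensen's inequality give
$$\mathsf E[\bar\chi f(\bar v)]=\mathsf E[\chi f(v)]+O(\eta^2\Theta),\qquad \mathsf E[\bar\chi f(\bar v)^2]\le\|f(v)\|^2+C\eta^2\Theta.\tag{16}$$

For $n=1,2$, put $\Phi_k=e_{n-1}(v_{-k})^2$. The Efron–Stein inequality bounds the variance of a function of independent variables by the sum of its expected one-coordinate variances. Here it gives
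$$\mathrm{Var}(e_n(v)\mid B)\le2\delta\sum_k\mathsf E[p_kq_k(1-S_k)\Phi_k\mid B].$$
Substitute $p_kq_k(1-S_k)=(1-q_k)^2v_k^2-(1-q_k)(p_k-q_k)v_k$. Apply Lemma 4, and bound the term linear in $v_k$ by (9) with $\theta=1$ and (10). This yields
$$\mathsf E[\bar\chi e_n(\bar v)^2]\ge\|e_n(v)\|^2-C\delta\sum_k\mathsf E[\chi v_k^2\Phi_k]-C\eta^2\Theta.\tag{17}$$

*Step 5: Concavity of the logarithm.* Set the fast variables to zero. Put $x_j=\pi v_j/t_j$ and $x'_j=-(1-\pi-\lambda_j)v_j/t_j$. Then $V=\mathcal V(\bar v)$, where
$$\mathcal V(v)-1=F(x)-\frac{d}{ds}F(x'+sx)\Big|_{s=0}.$$
Cauchy's formula on $|s|=1$ and (13) give $\|\mathcal V(v)-1-ce_2(v)\|\le C\eta\sqrt\Theta$. By (12), (14), (16) and (17),
$$\mathsf E[\bar\chi(V-1)^2]\ge c^2M-C\eta\Theta.$$
On $\{\bar\chi=1\}$ one has $|V-1|\le C\eta$, so $\log V\le V-1-(\frac12-C\eta)(V-1)^2$. Therefore
$$\mathsf E[\bar\chi G_0]\le\mathsf E\big[\chi\big(\mathcal V(v)-1-c\tilde\Psi_U(v)\big)\big]-\tfrac12c^2M+C\eta\Theta.\tag{18}$$
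The polynomial in (18) has no constant or linear terms.

*Step 6: Quadratic terms.* The coefficient of $v_iv_j$ in $\mathcal V$ is
$$\pi(2-\pi-\lambda_i-\lambda_j)/(t_it_j).$$
Replacing each $(\lambda_k,t_k)$ by $(\hat\lambda_k,1-\hat\lambda_k)$ turns it into $c/f_{ij}$. Both replacements have size $O(|p_k-q_k|)$, whether or not $k$ is loaded.

The quadratic part in (18) is therefore $cJ_U$ plus two sums of the form
$$\sum_kv_kd_k\,e_1((wv)_{-k}),\qquad |d_k|\le C|p_k-q_k|,\quad |w|_\infty\le C.$$
By (9) with $\theta=\eta$, followed by (10) and (12), these sums contribute $O(\eta\Theta)$.

*Step 7: Higher terms.* The part of degree at least three equals $\sum_kv_k\phi_k$, where
$$\phi_k=\frac\pi{t_k}\Big[\int_0^1F(sx_{-k})\,ds-F(x'_{-k})\Big]+c\Big[F(-v_{-k})-\int_0^1F(-sv_{-k})\,ds\Big]+\phi'_k.$$
Here $\phi'_k$ accounts for $\tilde\Psi_U-\Psi_U$. That difference is a combination of increments $\Psi_{I\cup k}-\Psi_I=v_k\Pi'_I$, with total weight at most $2\lambda_k$ for each $k$. By (12) and Cauchy's formula, $\|\phi'_k\|\le C\varepsilon\sqrt\Theta$.

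When $|h|\le3\eta$, one has $|\phi'_k|\le C\varepsilon$ and $|\phi_k|\le C\eta$. Since $\pi^3/3-\pi(1-\pi)^2+2c/3=\pi(1+2c)/3$, (13) gives
$$\Big\|\phi_k-\frac{\pi(1+2c)}3e_2(v_{-k})\Big\|\le C\eta\sqrt\Theta.$$
By (9) with $\theta=3/4$ and (14), the higher terms contribute at most
$$\tfrac34D+\tfrac2{27}r\pi(1+2c)^2M+C\eta\Theta\le\tfrac34D+0.37c^2M+C\eta\Theta.$$
The last step uses $r\pi\le1/e$ and $c\ge0.6$. As $0.13c^2>0.04$, (18) gives the claimed bound on $\mathsf E[\bar\chi G_0]$.

Finally, $e_2(v)\ge\eta^2/10$ when $\chi=1$ and $|h|>\eta/2$. By (12) and Lemma 4,
$$\Pr(|h|>\eta/2)\le\Pr(\bar\chi=0)+C\eta^{-4}\Theta.$$
Substitution in (7) gives the claimed bound on $\Theta$. ∎

## Appendix F: Proof of Lemma 6

Since $1+\lambda_k\zeta_k=(1-\lambda_k)t_k^{-B_k}$, every user satisfies
$$\log(1+\lambda_k\zeta_k)-T_k(g)=\log(1-\lambda_k)+\lambda_k\log\frac{b_k}g-\lambda_kB_k\log t_k-(1-\lambda_k)B_k\log(1-g).\tag{19}$$
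For a fast user with $g=\lambda_k$, this is at most $Cq_k\log(e/\rho_k)$.

Suppose that fast users exist, so that $r=1$ and $\pi=1/e+o(1)$. Label them $1,\dots,n$ in their order. Then $\delta/3\le b_1\le\dots\le b_n\le0.37$. Work on $\{\bar\chi=1\}$. *Level $k$* means that the variables of fast users after $k$ are set to zero. Let $G_k$ be $G$ at level $k$.

At level zero, define
$$\xi=(\alpha-1,\ \beta-1,\ \beta',\ \tilde\Pi_U-1,\ \tilde\Pi'_U),\qquad Y=\tilde\Pi'_U,\qquad \varrho=|\xi-Y(\pi,\pi-1,\pi,-1,1)|,$$
with the polynomials evaluated at $\bar y$. Then $|\xi|\le C\eta$.

Each component of the vector defining $\varrho$, and also $Y-e_1(\bar v)$, has linear coefficients of size $O(\delta)$. Their higher parts are controlled by (12) and Cauchy's formula. Thus (15)–(17) give
$$\mathsf E[\bar\chi\varrho^2]\le C\delta^2\|e_1(v)\|^2+C\Theta,\qquad \mathsf E[\bar\chi Y^2]\ge\tfrac14\|e_1(v)\|^2-C\Theta.\tag{20}$$

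Let $n_k=B_1+\dots+B_k$ and $q_{<k}=q_1+\dots+q_{k-1}$. Let $H_k$ equal $0$, $|\xi|^2$ or $1$ according as $n_k=0$, $n_k=1$ or $n_k\ge2$.

*Claim.* For $0\le\gamma=o(1)$, there is a guess $g_k$ such that, for both values of $B_k$,
$$\begin{aligned}&G_k-G_{k-1}+\gamma(H_k-H_{k-1})-T_k(g_k)\\&\qquad\le C_\delta q_k\log(e/\rho_k)H_{k-1}+\lambda_k\big[C\varrho^2+Cq_{<k}^2-\delta Y^2/C-c_\delta\mathbf 1\{n_{k-1}>0\}\big],\end{aligned}\tag{21}$$
where $c_\delta>0$.

To prove the claim, define at level $k-1$
$$W=\frac{\alpha-\beta+(1-\pi-\lambda_k)\beta'/\pi}{V},\qquad Z=(2-\pi)\tilde\Pi'_U,\qquad \Delta=W-Z.$$
By (4),
$$G_k-G_{k-1}=\log(1+\lambda_k\zeta_kW)-\lambda_k\zeta_kt_kZ.$$
Let $j_k$ be the change in $G_k+\gamma H_k$ when $B_k$ changes from $0$ to $1$. In the first two cases below, choose $g_k=1-t_ke^{j_k/(1-\lambda_k)}$. The left side of (21) then equals $\lambda_k\Gamma$ for both values of $B_k$, where
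$$\Gamma=\lambda_k^{-1}\log(1-\lambda_kW)+t_kZ+\log(b_k/g_k).$$

Regard $\Gamma$ as a smooth function of $W,Z,b_k,\lambda_k$ and the change in $\gamma H_k$, using $\lambda_k\zeta_k=(b_k-\lambda_k)/t_k$ at $B_k=1$. For $\gamma=0$ and every small $\lambda_k$, both $\Gamma$ and its gradient in $(W,Z)$ vanish at $(0,0)$. At $\gamma=\lambda_k=0$, direct calculation gives
$$e^{-\Gamma}-1=e^\Delta\Big[\frac{e^{b_kZ}-1-b_kZ}{b_k}-(e^{-\Delta}-1+\Delta)\Big].\tag{22}$$

*Case 1: $n_{k-1}=0$.* Here $W,Z=O(\eta)$, so $g_k=b_k(1+O(\eta))$ is a valid guess. Equation (22) and the preceding observation give
$$\Gamma\le-b_kZ^2/3+\Delta^2+o(1)(W^2+Z^2+|\xi|^2).$$
Since $Z=(2-\pi)Y+O(q_{<k})$ and $\Delta=O(\varrho+q_{<k}+\varepsilon|Y|)$, (21) follows.

*Case 2: $n_{k-1}=1$ and $|\xi|\le\delta'$, with $\delta'>0$ small in terms of $\delta$.* Let $j<k$ have $B_j=1$. In the limit $\xi,\varepsilon\to0$, one has $Z=(2e-1)b_j$ and $\Delta=Zb_j/t_j$. The bracket in (22) is then at least
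$$\tfrac12Z^2(b_k-b_j^2/t_j^2)>0,$$
because $b_j\le b_k$ and $b_j/t_j^2\le0.37/0.63^2<1$. By compactness, $g_k\in(0,1)$ and $\Gamma\le-2c_\delta$ for small $\delta'$ and $\varepsilon$. This gives (21).

*Case 3: all remaining states.* Choose $g_k=\lambda_k$. Since $H_{k-1}\ge\delta'^2$, it suffices to bound the left side of (21) by $Cq_k\log(e/\rho_k)$.

Let $P_0,P_1$ be the probabilities of zero and one transmission when each fast user $j<k$ transmits with probability $p_jB_j$. At level $k-1$, put $d=\beta'/\alpha$ and $d_0=\pi\beta/\alpha$. Note that
$$\frac{1-\kappa_j\zeta_j}{1+\lambda_j\zeta_j}=\frac{1-p_jB_j}{1-q_j},\qquad \frac{\lambda_j\zeta_j}{1+\lambda_j\zeta_j}=\frac{\pi}{1-q_j}\big(p_jB_j-q_j+O(q_j(b_j+\lambda_j))\big).\tag{23}$$
Together with $|\xi|\le C\eta$, this shows that $d=\pi P_1$, $d_0=\pi P_0$ and $\tilde\Pi'_U=P_1$, each up to $O(\eta)(P_0+P_1)$. In particular, $1-C\eta\le(1-d)^{-1}\le1.59$.

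Write $G=\log\alpha+\log(1-d)-c\tilde\Psi_U$. The increment of the first term, minus $T_k$, is handled by (19). If $B_k=0$, the other two terms change by $O(q_k)$. If $B_k=1$, they increase by at most
$$p_k\Big[\frac{d-d_0}{1-d}-c\tilde\Pi'_U\Big]+O(q_k)\le-0.01p_k(P_0+P_1)+O(q_k),$$
since $2-\pi>1.63$. When $n_{k-1}=1$, one has $P_0+P_1=1$, and this decrease covers $\gamma(H_k-H_{k-1})$. When $n_{k-1}\ge2$, one has $H_k=H_{k-1}$. The claim is proved.

Set $\gamma_n=0$ and $\gamma_{k-1}=\gamma_k+C_\delta q_k\log(e/\rho_k)$. All $\gamma_k$ are $o(1)$ by Lemma 1. On summing (21) with $\gamma=\gamma_k$, the terms $H_k$ telescope to zero, leaving only the brackets.

It remains to average those brackets. By (20),
$$\mathsf E[\bar\chi(C\varrho^2-\delta Y^2/C)]\le C\Theta.$$
Some slow user of the network transmits with probability at least $1/3$, by Lemma 1. This event is independent of the current arrivals at fast users, and it prevents those arrivals from departing. By stationarity, $\Pr(n_{k-1}>0)\ge q_{<k}/C$. Since $q_{<k}=o(1)$,
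$$Cq_{<k}^2-c_\delta\mathsf E[\bar\chi\mathbf 1\{n_{k-1}>0\}]\le c_\delta\Pr(\bar\chi=0)\le C_\delta\Theta.$$
The total is at most $C_\delta\Theta\sum_{k\ \mathrm{fast}}\lambda_k=o(1)\Theta$. ∎

## Appendix G: Proof of Lemma 7

Choose $g_k=\lambda_k$ for fast users. For slow users, choose $g_k=b_k/K_k$, where
$$K_k=\begin{cases}\max(1+h_k/r,\ 1/e),&h_k\le3.4+\tau,\\ \max(1,\ 1/\rho_k),&h_k>3.4+\tau.\end{cases}$$
The proof starts from $G\le\log\alpha-\beta'/\alpha-c\tilde\Psi_U$.

Let $P_0,P_1$ be the probabilities of zero and one transmission when each $j\in U$ transmits with probability $p_jB_j$. By (23) and the expansion preceding (3),
$$\beta'/\alpha=P_1-rP_0+O(\delta),\qquad \pi\big(1-\tilde\Psi_U(\bar y)\big)=P_1+(1-r)P_0+O(\delta).$$
The errors are uniform because $\sum_jq_jp_j\le2\delta$ and at most two loaded users are ever omitted. Hence
$$-\beta'/\alpha-c\tilde\Psi_U=[1+(1-\pi)(1-r)]P_0+(1-\pi)P_1-c+O(\delta).$$
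Up to its error term, the right side is the mean of a nonincreasing function of the number of transmitters. Deleting the fast users can only increase it. For the slow users alone, $P_0=e^{-a}+O(\delta)$ and $P_1=ae^{-a}+O(\delta)$, with $a=r+\bar h$. Therefore
$$-\beta'/\alpha-c\tilde\Psi_U\le-\pi m(\bar h)+C\delta,\qquad m(x)=1-e^{-x}+(1-e^{-r})\big(1-(1+x)e^{-x}\big).\tag{24}$$

By Lemma 1, the sum of (19) over the fast users is at most $o(1)$. For a slow user, (19) is at most
$$\lambda_k(\log K_k-1)+(1+C\delta)b_kB_k/K_k+C\delta\lambda_k.\tag{25}$$
On $\mathcal C$ one has $\bar h\le4$, and these bounds and Lemma 1 show that the integrand in Lemma 7 is at most $C$. This event contributes at most $C\eta^2\Theta$. Outside $\mathcal C$, the integrand vanishes if $\bar\chi=1$. If $\bar\chi=0$, all slow users use the branch of $K_k$ determined by $\bar h$.

*Case 1: $\bar h>3.4+\tau$.* Here $b_k/K_k\le\lambda_k$, so the sum of (25) is at most $\pi(0.932+0.537r)+C\delta$. The function $m$ increases on $[0,\infty)$. Since $1-e^{-r}\ge(1-1/e)r$,
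$$m(3.4)\ge0.966+0.539r.$$
By (24), the integrand is at most $-0.01$.

*Case 2: $|\bar h|>\tau$ and $\bar h\le3.4+\tau$.* Put $K=\max(1+\bar h/r,1/e)$, so that $rK\ge\eta/e$. By (24) and (25), the integrand is at most
$$\pi\big[r\log K-r+(r+\bar h)/K-m(\bar h)\big]+C_\eta(\delta+h-\bar h).\tag{26}$$
If $K=1+\bar h/r$, the bracket equals $-f(\bar h)$, where $f(x)=m(x)-r\log(1+x/r)$. The derivative $f'(x)$ has the sign of
$$\log\big(1+(1-e^{-r})x\big)+\log(1+x/r)-x.$$
This function is concave, vanishes at zero, and has positive slope there. So $f$ decreases to $f(0)=0$ on $(-r,0]$, and on $[0,\infty)$ it first increases and then decreases.

Concavity in $r$ and the tangent at $r=1$ give $r\log(1+3.4/r)\le0.773+0.709r$. Thus $f(3.4)\ge0.02$, and $f(x)>0$ for every nonzero $x\in(-r,3.4+2\eta]$. This also holds in the limit $r=0$, where $f(x)=1-e^{-x}$. By compactness, $f\ge c_\eta>0$ whenever $|x|\ge\eta/2$ and $-r(1-1/e)\le x\le3.4+2\eta$.

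If $K=1/e$, the bracket in (26) is nondecreasing in $\bar h$, because $m'\le e$ on $[-1,0]$. It is therefore at most $-f(-r(1-1/e))\le-c_\eta$, since $r\ge\eta$ in this case.

Finally, $\mathsf E[h-\bar h\mid B]\le\delta$. Taking expectations, with $\delta$ small in terms of $\eta$, proves the lemma. ∎
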